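# Iterated c₀- and ℓ₁-sums of Hilbert spaces have a unique unconditional basis

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A Banach space has a *unique unconditional basis* if it has a normalized unconditional basis and any two such bases are equivalent after a permutation.

Edelstein and Wojtaszczyk [EW] proved this property for finite sums of $c_0,\ell_1,\ell_2$. Bourgain, Casazza, Lindenstrauss and Tzafriri [BCLT] proved it for $c_0(\ell_1)$, $c_0(\ell_2)$, $\ell_1(c_0)$, $\ell_1(\ell_2)$ and their complemented subspaces with an unconditional basis. They showed that it fails for $\ell_2(\ell_1)$ and $\ell_2(c_0)$.

They also asked whether uniqueness passes from $X$ to $c_0(X)$. As Casazza and Kalton explain in [CK2], the purpose of this question and its dual was to reach "$c_0(\ell_1(c_0(\ell_1)))$ and so on". Casazza and Kalton closed that route: Tsirelson's space $T$ has a unique unconditional basis, but $c_0(T)$ does not [CK1, CK2]. Later work treats finite sums [AAW, AA1, AA2], quasi-Banach sums [AA3], and spaces with few operators [AA4]. To my knowledge, the problem for iterated sums has remained open, already for $c_0(\ell_1(c_0))$ and $c_0(\ell_1(\ell_2))$. We solve it at every depth.

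Let $\mathcal I_0$ be the class of nonzero separable Hilbert spaces, including the finite-dimensional ones. Let $\mathcal I_{h+1}$ consist of the $c_0$-sums and the $\ell_1$-sums of finite or countable families in $\mathcal I_h$. An *iterated sum* is a member of some $\mathcal I_h$. Scalars may be real or complex.

**Theorem A.** *Every iterated sum has a unique unconditional basis.*

**Theorem B.** *Let $X$ be an iterated sum. Every nonzero complemented subspace of $X$ with an unconditional basis is isomorphic to an iterated sum, and so has a unique unconditional basis. Up to isomorphism, there are only finitely many such subspaces of infinite dimension.*

In particular, $c_0(\ell_1(c_0))$, $\ell_1(c_0(\ell_2))$, $c_0(\ell_1(c_0(\ell_1)))$, all longer iterates, and all their finite direct sums have a unique unconditional basis. As a by-product, we answer the questions at the end of [AAW] about $\ell_1(c_0)\oplus\ell_2$, $c_0(\ell_1)\oplus\ell_2$ and $c_0(\ell_2)\oplus\ell_1(\ell_2)$.

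**Method.** Our argument resembles the splitting strategy of Albiac, Ansorena and Wojtaszczyk [AAW]. They use a clash between upper and lower lattice estimates to split an unknown basis into subbases governed by simpler spaces. Their theorem needs finitely many incomparable summands. Here there are infinitely many summands, which may all be equal, so we prove a quantitative splitting that can be repeated at each level.

The pieces are analogues of the tempered sequences in [CK2, Theorem 3.2]. That theorem assumes a lower $q$-estimate with $q<\infty$ for the summands, which fails here. Instead, we produce the clash of estimates on a random set of basis vectors.

Sections 3–5 show that every complemented unconditional basic sequence is equivalent to the canonical basis of an iterated sum. Sections 6–7 compare canonical bases.

## 2. Notation and quoted results

A *lattice* $U$ on a countable set $I$ is a norm on $c_{00}(I)$ for which the unit vectors are normalized and 1-unconditional. We complete it when discussing operators. We write $U|A$ for its restriction to $A\subset I$, and $U^*$ for the dual norm $\|\cdot\|_*$ on $c_{00}(I)$.

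We say that $U$ *$K$-embeds* in $V$ if some injection of the index sets preserves norms up to a factor $K$ in both directions. We write $U\lesssim V$ if this holds for some $K$, and $U\approx V$ if the injection can be chosen bijective.

Put
$$Y_0=Z_0=\ell_2,\qquad Y_d=\ell_1(Z_{d-1}),\qquad Z_d=c_0(Y_{d-1}).$$
The lattices $Y_d$ and $Z_d$ are dual to each other, and each 1-embeds in both $Y_{d+1}$ and $Z_{d+1}$. The iterated sums, with their canonical bases, are exactly the nonzero restrictions of the lattices $Z_d$. We write $x[j]$ for the $j$-th component of a vector in a direct sum.

We quote three results.

* **(K)** Krivine's inequality [LT, Theorem 1.f.14]. For an operator $S$ between Banach lattices, $\|(\sum|Sx_i|^2)^{1/2}\|\le K_G\|S\|\,\|(\sum|x_i|^2)^{1/2}\|$, with $K_G$ universal.
* **(CK)** [CK2, Proposition 2.4 and Corollary 2.5]. If $X$ does not contain uniformly complemented copies of the spaces $\ell_2^m$, then neither does $\ell_1(X)$ or $c_0(X)$.
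* **(CB)** The Cantor–Bernstein principle [W]. If $U\lesssim V$ and $V\lesssim U$, then $U\approx V$.

For $q\ge0$ on a finite set, $\mathrm{Poi}(q)$ is the random multiset $\Pi$ whose multiplicities are independent Poisson variables with means $q_n$. Different copies of an element count as different points. We use Mecke's formula
$$\mathbb E\sum_{\xi\in\Pi}F(\xi,\Pi\setminus\xi)=\sum_nq_n\,\mathbb EF(n,\Pi).$$
Quotients $0/0$ are read as $0$.

## 3. Two probabilistic lemmas

Let $I,R$ be finite sets, $w$ a strictly positive probability on $I$, and $\sigma_n$ ($n\in I$) probabilities on $R$. Put
$$J(n,r)=w_n\sigma_n(r),\quad \mu=\sum_nw_n\sigma_n,\quad \iota(n,r)=\frac{\sigma_n(r)}{\mu(r)},\quad \pi_r(n)=w_n\iota(n,r).$$
Thus $\pi_r$ is the conditional law of $n$ given $r$. Points of $\mu$-measure zero are ignored. For $G\subset\operatorname{supp}J$, put $G_n=\{r:(n,r)\in G\}$.

**Lemma 1.** *Let $\delta,\varepsilon\in(0,1)$ and $\kappa=\delta/16$. There is $\eta=\eta(\delta,\varepsilon)>0$ such that, whenever $J(G)\ge\delta$, one of the following holds.*

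**(a)** *There are disjoint sets $A_c\subset I$, disjoint sets $R_c\subset R$, and elements $m_c\in I$ such that $w(\bigcup A_c)\ge\eta$ and*
$$\sigma_n\{r\in R_c\cap G_n:\eta\sigma_n(r)\le\sigma_{m_c}(r)\}\ge\eta\qquad(n\in A_c).$$

**(b)** *There are $G'\subset G$ with $J(G')\ge\delta/8$, an intensity $q$ with $q_n\ge\kappa\pi_r(n)$ on $G'$, and a rule selecting a submultiset $\Pi^+$ of $\Pi\sim\mathrm{Poi}(q)$, such that:*

1. *the points $\xi\in\Pi^+$ have pairwise disjoint sets $R_\xi\subset G_\xi$ with $\sigma_\xi(R_\xi)\ge\kappa$;*
2. *if $G'_n\ne\emptyset$, the expected number of copies of $n$ in $\Pi\setminus\Pi^+$ is at most $\varepsilon q_n$.*

*Proof.* Sum over the quadruples with $\{n,m\}\times\{r,s\}\subset G$ to define
$$\theta=\sum w_nw_m\mu(r)\mu(s)\frac{\iota(n,r)\iota(n,s)\iota(m,r)\iota(m,s)}{\max\{\iota(n,r),\iota(n,s),\iota(m,r),\iota(m,s)\}}.$$
If the maximum is replaced by any fixed one of its four entries, the sum is at most 1. Put $\theta_0=\varepsilon\kappa\delta/8$.

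*Case $\theta\ge\theta_0$.* Let $K=16/\theta_0$. By symmetry, the terms in which $\iota(m,s)$ is maximal contribute at least $\theta_0/4$. Among them, those with $K\iota(n,s)<\iota(m,s)$ contribute at most $1/K$. So do those with $K\iota(m,r)<\iota(m,s)$.

For $c=(m,s)\in G$, put $m_c=m$, $\lambda_c=w_m\mu(s)\iota(m,s)^2$, and
$$A^c=\{n:K\iota(n,s)\ge\iota(m,s)\},\qquad R^c=\{r:K\iota(m,r)\ge\iota(m,s)\},$$
$$G^c=\{(n,r)\in G\cap(A^c\times R^c):\iota(n,r)\le\iota(m,s)\}.$$
The remaining terms of $\theta$ give $\sum_c\lambda_cJ(G^c)\ge\theta_0/8$. Moreover,
$$\sum_{c:\,n\in A^c}\lambda_c\le K\sum_{m,s}w_m\mu(s)\iota(m,s)\iota(n,s)=K,$$
and likewise $\sum_{c:\,r\in R^c}\lambda_c\le K$.

Sample centres $c$ according to $\mathrm{Poi}(\lambda/(4K))$. Obtain $A_c$ and $R_c$ from $A^c$ and $R^c$ by deleting the corresponding sets of all other sampled centres. A fixed pair $(n,r)$ survives this deletion with probability at least $1/2$. By Mecke's formula, some outcome satisfies
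$$\sum_cJ\big(G^c\cap(A_c\times R_c)\big)\ge\frac{\theta_0}{64K}=:2\eta.$$
Discard from $A_c$ each $n$ whose section in this set has $\sigma_n$-measure below $\eta$. The remaining elements have total weight at least $\eta$. On $G^c$ we have $\sigma_n(r)\le K\sigma_{m_c}(r)$, and $\eta\le1/K$. This gives (a).

*Case $\theta<\theta_0$.* Keep only the $n$ with $\sigma_n(G_n)\ge\delta/2$. They carry $J$-mass at least $\delta/2$ of $G$. Let $t_n$ be a $\sigma_n$-median of $\iota(n,\cdot)$ on $G_n$. Let $G_n^+$ and $G_n^-$ be the parts of $G_n$ where $\iota(n,\cdot)\ge t_n$ and $\iota(n,\cdot)\le t_n$, respectively. Put $q_n=\kappa w_nt_n$, with $q_n=0$ for discarded $n$, and
$$D_{nm}=\{r\in G_n^+\cap G_m^+:\iota(m,r)\ge\iota(n,r)\},\qquad V_n=\sum_mq_m\sigma_n(D_{nm})^2.$$
For $r,s\in D_{nm}$ we have $t_m\le\min\{\iota(m,r),\iota(m,s)\}$, and the maximum in the definition of $\theta$ is attained at $m$. Hence
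$$\sum_mq_m\sigma_n(D_{nm})\le\kappa,\qquad \sum_nw_nV_n\le\kappa\theta.$$

Put $\xi\in\Pi^+$ if $\sum_{\xi'\in\Pi\setminus\xi}\sigma_\xi(D_{\xi\xi'})\le2\kappa$, and set $R_\xi=G_\xi^+\setminus\bigcup_{\xi'\in\Pi\setminus\xi}D_{\xi\xi'}$. These sets are disjoint, and $\sigma_\xi(R_\xi)\ge\delta/4-2\kappa\ge\kappa$.

By Mecke's formula and Chebyshev's inequality, the expected number of rejected copies of $n$ is at most $q_nV_n/\kappa^2$. The elements with $V_n>\varepsilon\kappa^2$ have weight at most $\theta/(\varepsilon\kappa)\le\delta/8$. Thus (b) holds with $G'=\{(n,r):r\in G_n^-,\ V_n\le\varepsilon\kappa^2\}$. ∎

A *game of height $h$* is a finite rooted tree with all leaves at depth $h$, in which each inner node is a *choice node* or a *chance node*. A chance node carries a fixed probability on its children.

A *play* is the law of a random path from the root to a leaf that uses the fixed probabilities at chance nodes and arbitrary probabilities at choice nodes. We regard it as a measure $\sigma$ on the leaves, and write $\sigma(x)$ for the mass below a node $x$. Plays form a convex set.

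Suppose now that $R$ is the set of leaves and that every $\sigma_n$ is a play. Then $\mu$ is a play. Define $\pi_x(n)=w_n\sigma_n(x)/\mu(x)$ for every node $x$. If $x$ is a chance node, then $\pi_y=\pi_x$ for its children $y$ of positive measure.

**Lemma 2.** *Let $t\ge1$ and $\gamma=\delta/(32(h+1))$. There is $\varepsilon=\varepsilon(h,\delta,t)>0$ with the following property. Suppose that (b) of Lemma 1 holds. Let $g\ge1$, and let $\Phi_r$ be nondecreasing functions of finite multisets such that $0\le\Phi_r(B)\le|B|$ and*
$$\mathbb E\,\Phi_r\big(\mathrm{Poi}(t\pi_r1_N)\big)\ge g\,\pi_r(N)\quad\text{whenever }N\times\{r\}\subset G.\tag{1}$$
*Then some outcome $\Pi$ and some play $\sigma$ satisfy $\sum_r\sigma(r)\Phi_r(\Pi^+)\ge g\gamma^2/4$.*

*Proof.* Put $c=\kappa\gamma$ and $L_h=1$. Define downwards in $k$
$$T_k=tL_k,\quad \zeta_k=\Big(\frac{\gamma^2}{8T_k^2}\Big)^2e^{-T_k^2/c},\quad M_k=\lceil1/\zeta_k\rceil,\quad L_{k-1}=L_kM_k/\gamma.$$
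Let $\varepsilon=\min_{0\le k\le h}1/(8M_k)$.

*Choice of a level.* Let $x_0,\dots,x_h=r$ be the path to $r$, and put $\rho_k(n,r)=\pi_r(n)/\pi_{x_k}(n)$. Since $\mathbb E_J(1/\rho_k)\le1$, we have $J(\rho_k<\gamma)\le\gamma$.

Classify the pairs of $G'$ by the least $k$ with $\rho_k\le L_k$. Some class has mass at least $4\gamma$. So there are $k$ and $G''\subset G'$, with $J(G'')\ge3\gamma$, such that on $G''$
$$\gamma\pi_{x_k}(n)\le\pi_r(n)\le L_k\pi_{x_k}(n),\qquad \pi_{x_{k-1}}(n)\le\frac{\gamma}{M_k}\pi_{x_k}(n)\ \text{ if }k>0.\tag{2}$$
For a node $x$ and a set $N\subset I$, put
$$s_x(N)=J\{(n,r)\in G'':n\in N,\ r\text{ below }x\}/\mu(x)\le\pi_x(N).$$
For $y$ at depth $k$, put
$$N_y=\{n:s_y(\{n\})>0\},\qquad W_y(B)=\sum_{r\text{ below }y}\frac{\mu(r)}{\mu(y)}\Phi_r(B).$$

*One node.* Suppose that $N\subset N_y$ and $s_y(N)\ge\gamma$. Under $\mathrm{Poi}(T_k\pi_y1_N)$, (1) and (2) give $\mathbb EW_y\ge g\gamma$, while $\mathbb EW_y^2\le2T_k^2$. By the Paley–Zygmund inequality, $W_y\ge g\gamma/2$ with probability at least $\gamma^2/(8T_k^2)$.

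The density of this Poisson law with respect to $\mathrm{Poi}(c\pi_y1_N)$ has second moment $\exp(\pi_y(N)(T_k-c)^2/c)\le e^{T_k^2/c}$. By Cauchy–Schwarz,
$$\mathbb P\big(W_y(B)\ge g\gamma/2\big)\ge\zeta_k\qquad\text{for }B\sim\mathrm{Poi}(c\pi_y1_N).\tag{3}$$
Since $c\pi_y\le q$ on $N_y$, we can realize $B$ by independently thinning $\Pi$. By (b), $\mathbb P(B\not\subset\Pi^+)\le\varepsilon$.

If $k=0$, take $y$ to be the root, $N=N_y$ and $\sigma=\mu$. Since $\zeta_0>\varepsilon$, we are done.

*Many nodes.* Let $k>0$. The nodes $x$ at depth $k-1$ with $s_x(I)\ge2\gamma$ have total $\mu$-measure at least $\gamma$. By (2), each such $x$ is a choice node, and $\pi_x(N_y)\le\gamma/M_k$ for all its children $y$.

We can successively choose children $y_1,\dots,y_{M_k}$ and disjoint sets $N_i\subset N_{y_i}$ with $s_{y_i}(N_i)\ge\gamma$. Indeed, deleting the earlier sets lowers $s_x$ by at most $\gamma$, and $s_x$ is an average of the $s_y$.

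The corresponding thinned samples are independent. By (3), with probability at least $1-e^{-1}-M_k\varepsilon>1/2$, some child $y$ of $x$ has $W_y(\Pi^+)\ge g\gamma/2$.

For some outcome, this happens on a set of nodes $x$ of $\mu$-measure at least $\gamma/2$. Let $\sigma$ choose a successful child at these nodes and use the transitions of $\mu$ elsewhere. ∎

## 4. Splitting off a large part of a basis

A *$(d,h,C)$-model* of a finite lattice $U$ on $I$ consists of a game of height $h$, plays $\sigma_n$ ($n\in I$), and finitely supported nonnegative vectors $u_{n,r}\in Y_d$, $v_{n,r}\in Z_d$ of norm at most 1. We require, for all $a,b\ge0$,
$$\sum_r\sigma(r)\Big\|\sum_na_nu_{n,r}\Big\|\le C\|a\|\quad\text{for every play }\sigma,\tag{4}$$
$$\sum_r\Big\|\sum_nb_n\sigma_n(r)v_{n,r}\Big\|\le C\|b\|_*.\tag{5}$$
The *mass* of $n$ on a set $E$ of leaves is $\mathfrak m_n(E)=\sum_{r\in E}\sigma_n(r)\langle u_{n,r},v_{n,r}\rangle$. When we build games, missing transition probability is assigned to dummy branches carrying zero vectors.

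**Lemma 3.** *Let the sets $R_c$ be disjoint, and let $a^c\ge0$ satisfy $\mathfrak m_n(R_c)\ge\beta$ for all $n\in\operatorname{supp}a^c$. Then $\|\sum_ca^c\|\le4C^2\beta^{-2}\max_c\|a^c\|$.*

*Proof.* Assume $\|a^c\|\le1$. Let $R_c'$ be the part of $R_c$ where $\|\sum_na^c_nu_{n,r}\|\le2C/\beta$. Applying (4) to $\sigma_n$ gives $\mathfrak m_n(R'_c)\ge\beta/2$ for $n\in\operatorname{supp}a^c$. By positivity, for $b\ge0$,
$$\frac\beta2\langle a^c,b\rangle\le\sum_{r\in R_c'}\Big\langle\sum_na_n^cu_{n,r},\sum_nb_n\sigma_n(r)v_{n,r}\Big\rangle\le\frac{2C}\beta\sum_{r\in R_c}\Big\|\sum_nb_n\sigma_n(r)v_{n,r}\Big\|.$$
Sum over $c$ and use (5). ∎

**Proposition 4.** *Given $d,h,C$ and $\delta_0>0$, there are $\eta_0>0$ and $K$ such that the following holds. If $U$ has a $(d,h,C)$-model and $w$ is a probability with $\sum_nw_n\mathfrak m_n(R)\ge\delta_0$, then $U|A$ $K$-embeds in $Z_{d+1}$ for some $A$ with $w(A)\ge\eta_0$.*

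*Proof.* We use induction on $d$, for all $h,C,\delta_0$ simultaneously. We may assume $w>0$. Put $\delta=\delta_0/4$, and let $\kappa,\gamma$ be as in Section 3. Choose $g\ge1$ and then $t\ge1$ such that
$$g\gamma^2/4>4C^3(\kappa\delta)^{-2},\qquad \delta\min\{t/e,\sqrt{t/2}\}\ge g.\tag{6}$$
Take $\varepsilon$ from Lemma 2, and then $\eta$ from Lemma 1.

*Step 1: flat components.* Skip this step if $d=0$. Put $\alpha_r(j)=\sum_n\pi_r(n)\|u_{n,r}[j]\|$, so that $\sum_j\alpha_r(j)\le1$. Call $(n,r,j)$ *flat* if $\|u_{n,r}[j]\|\le t\alpha_r(j)$.

Suppose that flat triples contribute at least $\delta_0/2$ to $\sum J(n,r)\langle u_{n,r}[j],v_{n,r}[j]\rangle$. Let $d'=\max(d-2,0)$. Regard $Z_{d-1}$ as a $c_0$-sum of copies of $Y_{d'}$, indexed by $k$, with a single summand if $d=1$.

Extend the game below $r$ by a chance move $j$ with probabilities $\alpha_r(j)$, followed by a choice of $k$. At the leaf $(r,j,k)$, put
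$$\sigma_n'=\sigma_n(r)\alpha_r(j)\|v_{n,r}[j][k]\|,\quad u_n'=\frac{1_{\rm flat}\,u_{n,r}[j][k]}{t\alpha_r(j)},\quad v_n'=\frac{v_{n,r}[j][k]}{\|v_{n,r}[j][k]\|}.$$
In (4), the factors $\alpha_r(j)$ cancel, and an average over $k$ is at most the maximum. In (5), an average over $j$ is at most the maximum. So this is a $(d',h+2,C)$-model. Its average mass is at least $\delta_0/(2t)$, and the induction hypothesis finishes the proof.

Otherwise, replace $u_{n,r}[j]$ by zero for all flat triples. We still have a model, its average mass is at least $\delta_0/2$, and Markov's inequality gives
$$\pi_r\{n:u_{n,r}[j]\ne0\}\le1/t\quad\text{for all }r,j.\tag{7}$$

*Step 2: the clash of estimates.* Let $G=\{(n,r)\in\operatorname{supp}J:\langle u_{n,r},v_{n,r}\rangle\ge\delta\}$. Then $J(G)\ge\delta$. Put $\Phi_r(B)=\|\sum_{\xi\in B}u_{\xi,r}\|$. We check (1) for $B\sim\mathrm{Poi}(t\pi_r1_N)$.

If $d\ge1$, count only the components $j$ used by exactly one point of $B$. Mecke's formula and (7) give $\mathbb E\Phi_r(B)\ge e^{-1}t\delta\,\pi_r(N)$.

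If $d=0$, positivity gives $\Phi_r(B)\ge\delta|B|^{1/2}$. With $\lambda=t\pi_r(N)$, Jensen's inequality gives
$$\mathbb E|B|^{1/2}=\lambda\,\mathbb E(1+|B|)^{-1/2}\ge\lambda(1+\lambda)^{-1/2}\ge\sqrt{t/2}\;\pi_r(N).$$

Thus (1) holds in both cases. Suppose that alternative (b) of Lemma 1 holds. Lemma 3 gives $\|\sum_{\xi\in\Pi^+}e_\xi\|\le4C^2(\kappa\delta)^{-2}$ for every outcome. Together with (4) and Lemma 2, this contradicts (6). Hence (a) holds.

By Lemma 3 with $\beta=\eta\delta$, the lattice $U|\bigcup A_c$ is equivalent to the $c_0$-sum of the $U|A_c$, with a controlled constant.

*Step 3: the pieces.* Fix $c$ and put $\nu=\sigma_{m_c}$. For $n\in A_c$, let
$$\tilde v_{n,r}=\frac{\eta\sigma_n(r)}{\nu(r)}v_{n,r}\quad\text{if }\eta\sigma_n(r)\le\nu(r),$$
and let $\tilde v_{n,r}=0$ otherwise. For $a,b\ge0$ supported on $A_c$, and for $n\in A_c$,
$$\mathbb E_\nu\Big\|\sum_m a_mu_{m,r}\Big\|\le C\|a\|,\quad \mathbb E_\nu\Big\|\sum_m b_m\tilde v_{m,r}\Big\|\le C\|b\|_*,\quad \mathbb E_\nu\langle u_{n,r},\tilde v_{n,r}\rangle\ge\eta^2\delta.\tag{8}$$

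If $d=0$, then $\|\sum a_nu_{n,r}\|\ge\|(a_n\|u_{n,r}\|)_n\|_2$. Averaging gives $C\|a\|\ge\eta^2\delta\|a\|_2$. In the same way, $C\|b\|_*\ge\eta^2\delta\|b\|_2$. So $U|A_c$ embeds in $Y_0$ with a controlled constant.

If $d\ge1$, consider the game consisting of a chance move $r\sim\nu$ followed by a choice of $j$. At the leaf $(r,j)$, put
$$\sigma'_n=\nu(r)\|u_{n,r}[j]\|,\qquad u'_n=\tilde v_{n,r}[j],\qquad v_n'=u_{n,r}[j]/\|u_{n,r}[j]\|.$$
By (8), this is a $(d-1,2,C)$-model of $U^*|A_c$ in which every element has mass at least $\eta^2\delta$. By induction and duality, there is $A_c'\subset A_c$, carrying a fixed proportion of $w(A_c)$, such that $U|A'_c$ embeds in $Y_d$ with a controlled constant.

In either case, the union of these pieces embeds in $c_0(Y_d)=Z_{d+1}$. ∎

## 5. From large parts to the whole basis

**Lemma 5.** *Let $U$ be a finite lattice on $I$. Let $A_\omega$ be a random subset such that $\mathbb P(n\in A_\omega)\ge\delta$ for every $n$, and each $U|A_\omega$ $K$-embeds in $Z_d$. Then $U$ embeds in $Z_d$ with a constant depending only on $d,K,\delta$. The same holds for $Y_d$.*

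*Proof.* The two statements are dual to each other, and we use induction on $d$. We may assume that the probability space is finite. For $d=0$, convexity gives
$$\delta\|a\|\le\mathbb E\|a1_{A_\omega}\|\le K\|a\|_2,\qquad \delta\|a\|_2\le\mathbb E\|a1_{A_\omega}\|_2\le K\|a\|.$$
The same argument works with $c_0$ in place of $\ell_2$.

Let $d\ge1$. The first coordinate of $Z_d$ partitions $A_\omega$ into *rows* $B_r$, where $r=(\omega,i)$. The second coordinate partitions each row into *cells*. Give $r$ the measure $\nu(r)=\mathbb P(\omega)$, and put $E_n=\{r:n\in B_r\}$. Then $\delta\le\nu(E_n)\le1$.

Suppose that each row belongs to at most $M$ of some sets $R_c$, and that $\nu(E_n\cap R_c)\ge\beta$ for $n\in\operatorname{supp}a^c$. Then
$$\Big\|\sum_c|a^c|\Big\|\le K^2M\beta^{-1}\max_c\|a^c\|.\tag{9}$$
Indeed, the vector $\sum_i\sum_{c:(\omega,i)\in R_c}|a^c|1_{B_{(\omega,i)}}$ has norm at most $K^2M\max\|a^c\|$, and its expectation dominates $\beta\sum|a^c|$.

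A sum of $k$ unit vectors from distinct cells of one row has norm at least $\sqrt k/K$. Deleting overlaps and applying (9) with $M=1$, we obtain:

$(*)$ Suppose $n_1,\dots,n_k$ lie in distinct cells of a row. If there are sets $F_i\subset E_{n_i}$ of measure at least $\beta$ whose pairwise intersections have measure at most $\beta/(2k)$, then $k\le(2K^3/\beta)^2$.

Choose integers $N,M$ and numbers $\eta,\eta'$ with
$$N>(4K^3/\delta)^2,\qquad\eta=\delta/(4N),\qquad M>(2K^3/\eta)^2,\qquad\eta'=\eta/(2M).$$
Call $n\in B_r$ *poor in $r$* if there is $F\subset E_n$ with $\nu(F)\ge\delta/2$ such that $\{m\in B_r:\nu(E_m\cap F)\ge\eta\}$ meets fewer than $M$ cells.

In each row, fewer than $2MN$ cells contain a poor element. Otherwise, choose poor elements $n_i$ in $2MN$ distinct cells, with witnesses $F_i$. Draw an arrow $i\to j$ if $i\ne j$ and $\nu(E_{n_j}\cap F_i)\ge\eta$. All outdegrees are below $M$, so the underlying graph is $2M$-colourable. An independent set of size $N$ contradicts $(*)$ with $\beta=\delta/2$.

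Let $I_0$ consist of the elements that are poor in a set of rows of measure at least $\delta/2$. Choose $\omega$, and independently a uniform $l\le2MN$. From each row of $\omega$, take the $l$-th cell containing a poor element, if there is one.

The resulting random set contains each $n\in I_0$ with probability at least $\delta/(4MN)$. It $K$-embeds in $c_0$ if $d=1$, in $Z_1$ if $d=2$, and in $c_0(Z_{d-2})=Z_{d-2}$ if $d\ge3$. By induction, $U|I_0$ embeds in $Z_d$ with a controlled constant.

For $n\notin I_0$, let $F_n\subset E_n$ be the set of rows in which $n$ is not poor. Then $\nu(F_n)\ge\delta/2$. Hence, for each $r\in F_n$, the set $\{m\in B_r:\nu(E_m\cap F_n)\ge\eta\}$ meets at least $M$ cells.

Choose a maximal family of centres $c\notin I_0$ with $\nu(F_c\cap F_{c'})<\eta'$ for $c\neq c'$. No row lies in $M$ of the sets $F_c$. Otherwise we could choose elements $m_c$ in distinct cells of that row with $\nu(E_{m_c}\cap F_c)\ge\eta$, contradicting $(*)$.

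By maximality, $I\setminus I_0$ can be partitioned into sets $I_c$ such that $\nu(E_n\cap F_c)\ge\eta'$ for $n\in I_c$. By (9), $U|(I\setminus I_0)$ is uniformly equivalent to the $c_0$-sum of the $U|I_c$.

A row drawn from the normalized restriction of $\nu$ to $F_c$ contains each $n\in I_c$ with probability at least $\eta'$. Every row $K$-embeds in $Y_{d-1}$. By induction, the lattices $U|I_c$ embed uniformly in $Y_{d-1}$. Since $Z_d\oplus_\infty Z_d=Z_d$, the proof is complete. ∎

**Theorem 6.** *If the identity of a lattice $U$ factors through $Z_{d+1}$, then $U\lesssim Z_{d+1}$.*

*Proof.* Let $TS=\mathrm{Id}_U$, $x_n=Se_n$ and $x_n^*=T^*e_n^*$. Fix a finite set $I$ of indices. Truncate these vectors to finite supports, keeping $\langle|x_n|,|x_n^*|\rangle\ge1/2$ for $n\in I$.

Identify the innermost $\ell_2$ with $\ell_2\otimes_2\ell_2(I)$, and put $y_n=|x_n|\otimes e_n$ and $y_n^*=|x_n^*|\otimes e_n$. By (K), with $C=K_G\max(\|S\|,\|T\|)$,
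$$\Big\|\sum a_ny_n\Big\|\le C\|a\|,\qquad\Big\|\sum b_ny^*_n\Big\|\le C\|b\|_*.$$
Take a game with a single choice node, and put
$$u_{n,r}=y_n[r]/C,\qquad\sigma_n(r)=\|y_n^*[r]\|/C,\qquad v_{n,r}=y_n^*[r]/\|y_n^*[r]\|.$$
This is a $(d,1,C)$-model of $U|I$ in which every element has mass at least $1/(2C^2)$.

Proposition 4 therefore applies to every probability $w$ on $I$. The minimax theorem provides a random set as in Lemma 5. So $U|I$ embeds in $Z_{d+1}$ with a constant independent of $I$.

The norm induced by an embedding is determined by $d+1$ nested equivalence relations on $I$. Exhaust the index set of $U$ by finite sets and pass to a subsequence along which these relations converge pointwise. The limit relations define the required embedding. ∎

## 6. Trees and patterns

A *tree of type* $(p_1,\dots,p_a)$ is a nonempty set $\tau\subset\mathbb N^a$ with the norm of $\ell_{p_1}(\cdots(\ell_{p_a}))$. Here $p_k\in\{1,\infty\}$, except that the last exponent may be 2, in which case the last level is called the *Hilbert level*. The exponent $\infty$ stands for $c_0$.

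*Nodes* are initial segments of points of $\tau$. For trees of the same type, $\tau\sqsubseteq\tau'$ means that there is an injection preserving the lengths of common initial segments. Such an injection is isometric.

A *scheme* $P$ declares each level $k$ to be of one of three kinds:

* *infinite*: $i_k\in\mathbb N$, and we put $s(k)=k$;
* *bound* to an infinite level $s(k)<k$: $i_k\le i_{s(k)}$;
* *free*: $i_k\le m_k$, where $m_k$ is a parameter.

These conditions define a tree $P(\mathbf m)$. A *pattern* is the tree of a scheme with at least one level and no free levels. For example, $c_0(\ell_1)$ and $(\bigoplus_m\ell_1^m)_{c_0}$ are patterns.

Consider a set of nodes of a pattern $P$ that contains the root and is closed under taking ancestors. Call it *large* if each of its nodes at depth $k-1$ keeps:

* infinitely many children, if level $k$ is infinite;
* at least $g_k(i_1,\dots,i_{s(k)})$ children, if level $k$ is bound, where $g_k\to\infty$ as $i_{s(k)}\to\infty$ with the earlier coordinates fixed.

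A large set contains a $\sqsubseteq$-copy of $P$. To see this, work down from the root. At each infinite level, send the index $i$ to an unused retained index so large that $g_k\ge i$ for all levels $k$ bound to that level.

Two facts follow.

* **(P1)** $P\oplus P\lesssim P$. Split the first level into odd and even indices.
* **(P2)** Every finite colouring of $P$ has a monochromatic $\sqsubseteq$-copy of $P$. Colour the nodes upwards, giving each a most frequent colour among its children. The nodes whose whole path has the colour of the root form a large set.

We also need a third fact.

* **(P3)** If patterns $P_1,\dots,P_k$ each embed in $V$, then so does $P_1\oplus\dots\oplus P_k$.

Indeed, by induction and (P1), $V$ contains two disjoint copies $A,B$ of $P_1\oplus\dots\oplus P_{k-1}$. By (P2), $P_k$ embeds either in $A$ or in its complement. Combine this copy with $B$ or with $A$, respectively.

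**Lemma 7.** *Every infinite tree is equivalent to a finite direct sum of distinct patterns whose types are subsequences of its type.*

*Proof.* For a finite set $\Theta\subset\mathbb N$ containing 1, let $\lfloor\mathbf m\rfloor_\Theta$ denote coordinatewise rounding down to $\Theta$. We prove the following by induction on the depth $a$.

> Every tree $\tau$ is a union of at most $K(a,|\Theta|)$ subsets $\tau'$, each of which satisfies $\tau'\sqsubseteq P(\mathbf m)$ and $P(\lfloor\mathbf m\rfloor_\Theta)\sqsubseteq\tau$ for some $P$ and $\mathbf m$.

Depth zero is trivial. Let $\tau_i$ be the trees below the children of the root.

Consider a scheme $P$ of depth $a-1$, a set $F$ of its free levels, and values $\mathbf t$ from $\Theta$ for the other free levels. Write $P(\mathbf t,m)$ for the tree in which all levels in $F$ have parameter $m$. There are finitely many triples $(P,F,\mathbf t)$. So we can choose $m^*>\max\Theta$ with the following property for every triple: if $P(\mathbf t,m^*)\sqsubseteq\tau_i$ for infinitely many $i$, then for each $m$ we have $P(\mathbf t,m)\sqsubseteq\tau_i$ for infinitely many $i$.

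Decompose each $\tau_i$ using $\Theta\cup\{m^*\}$, and number its pieces. Group the pieces according to their number, scheme and rounded parameter vector. The number of groups is bounded in terms of $a$ and $|\Theta|$. We show that the union of each group has the required property.

For a finite group, add a free first level whose parameter is the size of the group. For the other parameters, take the maximum over the group.

For an infinite group, add an infinite first level, and bind to it the levels whose rounded value is $m^*$. The remaining parameters are below $m^*$, and we take their maxima. The group embeds in the resulting tree, by sending its members to distinct large first indices. The rounded tree embeds in $\tau$ by the choice of $m^*$. This completes the induction.

Now take $\Theta=\{1\}$. The tree $P(\mathbf m)$ is a finite union of copies of $P(\mathbf 1)$. After deleting the free levels, $P(\mathbf 1)$ is a pattern or a point. Since $\tau$ is infinite, at least one pattern occurs, and it absorbs the points. By (P1), $\tau$ embeds in a sum of distinct patterns, each of which embeds in $\tau$. Apply (P3) and (CB). ∎

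**Lemma 8.** *Let $P,Q$ be patterns. Suppose that $\varphi$ is a nondecreasing, exponent-preserving map from the levels of $P$ to those of $Q$, and that*
$$s_Q(\varphi(k))\ge\varphi(s_P(k))\quad\text{for all }k.\tag{10}$$
*Then $P\lesssim Q$.*

*Proof.* Let $a$ be the depth of $P$. We define $(i_k)\mapsto(j_l)$ level by level. With the earlier coordinates fixed, $j_l$ will encode the tuple $(i_k:\varphi(k)=l)$ injectively. Any such map is isometric.

At an infinite level $l$, choose the codes so that $j_l\ge\max\{i_k:\varphi(k)\le l\}^a$, reading an empty maximum as 1. At a bound level $l$, (10) shows that every $k$ with $\varphi(k)=l$ is bound, and that there are at most $j_{s_Q(l)}$ tuples to encode. So there is room for the codes. ∎

Consequently, every pattern $P$ is equivalent to an *alternating* pattern, meaning one whose adjacent exponents differ. Merge each maximal run of equal exponents into one level. Make it infinite if the run contains an infinite level. Otherwise, bind it to the run containing the largest of its values $s(k)$.

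The merging map satisfies (10). So does the map sending each run to its first infinite level or, if there is none, to a level with the largest $s(k)$. Lemma 8 and (CB) give the equivalence.

## 7. Comparing patterns

**Proposition 9.** *Let $P,Q$ be patterns. Suppose that bounded operators $S:P\to Q$ and $T:Q\to P$ satisfy $\operatorname{Re}e_n^*(TSe_n)\ge1$ for all $n\in P$. Then $P\lesssim Q$.*

*Proof.* We may assume that $P$ is alternating. Let $p_1,\dots,p_a$ and $q_1,\dots,q_b$ be the exponents of $P$ and $Q$ other than 2. Hilbert levels, if present, have numbers $a+1$ and $b+1$. Call the nodes of $Q$ at depth $b$ *leaves*. We construct a map $\varphi$ satisfying (10).

**Measures on $Q$.** For a node $x$ of $Q$, put $c_n(x)=\operatorname{Re}e_n^*(T1_xSe_n)$, where $1_x$ is the projection onto the coordinates below $x$. Start with mass 1 at the root, and divide the mass of each node among its children $y$ in proportion to $c_n(y)_+$. This defines a probability $f_n$ on the leaves. Since $c_n(x)\le\sum_yc_n(y)_+$, induction gives
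$$f_n(x)\le c_n(x)_+\quad\text{for all nodes }x\text{ of depth at most }b.\tag{11}$$

Let $z$ be a node of $P$ at depth $k-1$, where $k\le a$. A *transversal at $z$* is a finite set $A$ of points lying below distinct children of $z$. It spans $\ell_{p_k}^{|A|}$.

If $p_k=1$, put $u_n(r)=\|1_rSe_n\|$ and $v_n(r)=\|1_rT^*e_n^*\|$ for leaves $r$. If $p_k=\infty$, interchange these definitions. Let $V=(\sum_{n\in A}v_n^2)^{1/2}$. By (11) and (K),
$$f_n\le u_nv_n,\qquad\|u_n\|\le C,\qquad\|V\|'\le C.\tag{12}$$
Here $C=K_G\max(\|S\|,\|T\|)$, the two norms are mutually dual mixed norms on the leaves, and $\|\cdot\|'$ is an $\ell_1$-sum at every level $l$ with $q_l\ne p_k$.

A *kernel at level $l$* is a nonnegative function on the nodes of depth $l$ whose sum over the children of each node is at most 1. We write $y^-$ for the parent of $y$. We claim:

$(**)$ If $q_l\ne p_k$ and $A$ is a transversal at $z$, then there is a kernel $\chi$ at level $l$ with the following property. For every $n\in A$ and $D>0$, the inequality $f_n(y)\le D\chi(y)f_n(y^-)$ holds outside a set of $f_n$-measure at most $C^2/D$.

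To see this, put $\chi(y)=\|V1_y\|'/\|V1_{y^-}\|'$ and $g_n(x)=\|u_n1_x\|\,\|V1_x\|'$. Then $f_n(y)\le\chi(y)g_n(y^-)$. By Hölder's inequality, the sum of $g_n$ over depth $l-1$ is at most $C^2$. Hence the nodes $x$ of that depth with $g_n(x)>Df_n(x)$ have $f_n$-measure at most $C^2/D$.

**Refinements.** Let $\varepsilon=1/(2ab+2)$. We maintain sets $E_n$ of leaves, which initially contain all leaves. A node is *active for $n$* if it lies on the path to a member of $E_n$.

A *refinement* removes $f_n$-measure at most $\varepsilon$ from each $E_n$, and replaces $P$ by a $\sqsubseteq$-copy of itself, restricting $S$ and $T$ accordingly. We will make at most $ab$ refinements, so $f_n(E_n)\ge1/2$ throughout.

For $z$ at depth $k-1$ in $P$, let $z^*$ be its ancestor at depth $s_P(k)-1$. Thus $z^*=z$ if level $k$ is infinite. Consider two properties, each required for all such $z$, all points $n$ below $z$, and all nodes $y$ of depth $l$ active for $n$.

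* **Tight$(k,l)$:** $f_n(y)\le H_z(y)$, where $H_z\ge0$ and $\sum_yH_z(y)\le K(z^*)<\infty$.
* **Flat$(k,l)$:** $f_n(y)\le D'\chi_z(y)f_n(y^-)$, where $\chi_z$ is a kernel and $D'$ is independent of $z$.

Both properties survive refinements, and Tight$(k,0)$ holds. Tight$(k,l-1)$ and Flat$(k,l)$ together imply Tight$(k,l)$. Also, Flat$(k-1,l)$ implies Flat$(k,l)$.

**Claim 1.** *If Tight$(k,l-1)$ holds and $q_l\ne p_k$, one refinement achieves Flat$(k,l)$.*

Put $D=2C^2/\varepsilon$ and $D'=4D/\varepsilon$, and fix $z$. Let $f_n'$ be the restriction of $f_n$ to the leaves below active nodes of depth $l-1$. Having chosen $n_1,\dots,n_{t-1}$ below distinct children of $z$, define the kernel
$$\chi_t(y)=\sum_{i<t}f'_{n_i}(y)\Big/\sum_{i<t}f'_{n_i}(y^-).$$
Call $y$ *bad for $n$* at stage $t$ if $f_n'(y)>D'\chi_t(y)f_n(y^-)$. If some $n$ below an unused child has bad nodes of total measure greater than $\varepsilon$, take it as $n_t$. Otherwise, stop.

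Suppose that $M$ points have been chosen, and take $\chi$ from $(**)$ for this transversal. Each $n_t$ has measure at least $\varepsilon/2$ on nodes that are bad at stage $t$ and satisfy the inequality in $(**)$.

Fix $y$, and consider the last $t$ for which $y$ is such a node. Then $\chi_t(y)\le(D/D')\chi(y)$ and $f'_{n_t}(y)\le D\chi(y)H_z(y^-)$. So the total contribution of $y$ over all stages is at most
$$\chi(y)\Big(\frac D{D'}\sum_{i\le M}f'_{n_i}(y^-)+DH_z(y^-)\Big).$$
Summing over $y$ gives $M\varepsilon/2\le M\varepsilon/4+DK(z^*)$.

Hence the process stops after at most $4DK(z^*)/\varepsilon$ steps. Let $\chi_z$ be its final kernel. Delete the used children of every $z$, and remove from each remaining $E_n$ the leaves below nodes that are bad for $n$ at the final stage. The remaining nodes of $P$ form a large set. This proves the claim.

**Claim 2.** *If level $l$ of $Q$ is bound, and both Tight$(k,l-1)$ and Tight$(s_P(k),s_Q(l))$ hold, one refinement achieves Tight$(k,l)$.*

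The second hypothesis gives a summable majorant at depth $s_Q(l)$ for all the points below $z^*$. Remove a tail of mass at most $\varepsilon$. These points then have, altogether, only finitely many active nodes at that depth. So the number of children of their active nodes at depth $l-1$ is bounded in terms of $z^*$. On these children, put $H_z(y)=H_z(y^-)$.

**Claim 3.** *Tight$(k,b)$ is impossible.*

With $z^*$ fixed, there are transversals $A$ of arbitrarily large size $M$. Put $\lambda=1/(4C^2)$. By (12), the leaves where $v_n\le\lambda V$ have $f_n$-measure at most $1/4$. Tightness would therefore give $H_z\{v_n>\lambda V\}\ge1/4$ for each $n\in A$. Each leaf lies in at most $\lambda^{-2}$ of these sets. Thus $M/4\le\lambda^{-2}K(z^*)$, which fails for large $M$.

**Construction of $\varphi$.** Put $\varphi(0)=0$. For $k=1,\dots,a$ in turn, run through $l=1,2,\dots,b$. Stop, and put $\varphi(k)=l$, at the first $l$ such that:

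* $q_l=p_k$ and $l>\varphi(k-1)$;
* $l$ is infinite if $k$ is infinite, and $s_Q(l)\ge\varphi(s_P(k))$ if $k$ is bound.

Whenever we do not stop, we pass from Tight$(k,l-1)$ to Tight$(k,l)$ as follows.

1. If $q_l\ne p_k$, Claim 1 gives Flat$(k,l)$.
2. If $q_l=p_k$ and $l\le\varphi(k-1)$, then $q_l\ne p_{k-1}$, since $P$ is alternating. Hence $l<\varphi(k-1)$, and Flat$(k-1,l)$ was obtained earlier.
3. In the remaining case, $l$ is bound. Tight$(s_P(k),s_Q(l))$ was obtained earlier: in the present run if $k$ is infinite, and in the run for $s_P(k)$ otherwise. Claim 2 applies.

By Claim 3, every run stops. The resulting map satisfies (10) on the levels $1,\dots,a$.

**The Hilbert level.** Suppose that $P$ has an infinite Hilbert level. The compression of $TS$ to one Hilbert block is not compact, so the space $Q$ contains an isomorphic copy of $\ell_2$.

If a $c_0$- or $\ell_1$-sum contains $\ell_2$, then so does a summand. Otherwise, all coordinate projections would be strictly singular on that copy, and a gliding hump argument would produce $c_0$ or $\ell_1$ inside it. It follows that $Q$ has an infinite Hilbert level. Put $\varphi(a+1)=b+1$.

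Suppose instead that the Hilbert level of $P$ is bound to $j$. We need $Q$ to have a Hilbert level with $s_Q(b+1)\ge\varphi(j)$. Assume that this fails. Put $l=s_Q(b+1)$ if $Q$ has a Hilbert level, and $l=0$ otherwise. Then $l<\varphi(j)$, so Tight$(j,l)$ holds.

Fix a node $z$ of $P$ at depth $j-1$. There is a finite set $F$ of nodes of $Q$ at depth $l$ such that $f_n(F)\ge1/4$ for all $n$ below $z$. The Hilbert blocks below $z$ have unbounded dimensions. By (11), there are $x\in F$ and arbitrarily large subsets $A$ of single Hilbert blocks such that $c_n(x)\ge1/(4|F|)$ for $n\in A$.

The compressions of $T1_xS$ to $\ell_2(A)$ are uniformly bounded, and their traces have real part at least $|A|/(4|F|)$. Hence a fixed proportion of their singular values is bounded below. So the identities of the spaces $\ell_2^m$ factor uniformly through the part of $Q$ below $x$. But the Hilbert blocks below $x$ have bounded dimension, and repeated use of (CK) gives a contradiction.

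So $\varphi(a+1)=b+1$ satisfies (10) in this case too. Lemma 8 finishes the proof. ∎

## 8. Proofs of the main theorems

*Proof of Theorem A.* The finite-dimensional case is trivial. Let $X$ be an infinite-dimensional iterated sum, with canonical tree $\tau$. The space $X$ is complemented in some $Z_{d+1}$. By Theorem 6, any normalized unconditional basis of $X$ is permutatively equivalent to a tree $\tau'$.

By Lemma 7, write $\tau\approx Q_1\oplus\dots\oplus Q_m$ and $\tau'\approx P_1\oplus\dots\oplus P_k$, where all summands are patterns. The two trees span isomorphic spaces, so the identity of $P_i$ has the form $\sum_{j=1}^mT_jS_j$, with $S_j:P_i\to Q_j$ and $T_j:Q_j\to P_i$.

Colour $n\in P_i$ by an index $j$ with $\operatorname{Re}e_n^*(T_jS_je_n)\ge1/m$. By (P2) and Proposition 9, $P_i\lesssim Q_j\lesssim\tau$ for some $j$. By (P3), $\tau'\lesssim\tau$. By symmetry, $\tau\lesssim\tau'$, and (CB) gives $\tau'\approx\tau$. ∎

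*Proof of Theorem B.* Fix $d$ such that $X$ is complemented in $Z_{d+1}$. By Theorem 6, every nonzero complemented subspace with an unconditional basis is isomorphic to a restriction of $Z_{d+1}$. Such a restriction is an iterated sum, so Theorem A applies to it. By Lemma 7, each infinite restriction is equivalent to a sum of distinct patterns from a finite list that depends only on $d$. ∎
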